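\documentclass[10pt]{article}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\TV}{\mathrm{TV}}

\title{The exact sampling condition for the equivalence of discrete and continuous observation of an ergodic jump diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

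\begin{abstract}
We consider a $d$-dimensional jump diffusion with periodic coefficients, whose drift is an unknown function of H\"older smoothness $s>d/2$. The jumps may have any activity index $\alpha<2$. The process is sampled $n$ times with step $\Delta_n$. We give a necessary and sufficient condition on $(n,\Delta_n)$ for the sample to be asymptotically equivalent, in Le Cam's sense, to the whole path, that is, as good as the path for every decision problem with bounded loss. The condition has three terms, caused by oscillations of the drift below the sampling scale, by the unobserved Brownian bridges, and by the undetected jumps. In dimension one with $\alpha<14/9$ it reads $n\Delta_n^{1+s}\to0$ for $s\le4$ and $n\Delta_n^{(8s+13)/9}\to0$ for $s\ge4$. The result is new also for continuous diffusions, for which the known sufficient condition was $n\Delta_n^2\to0$.
\end{abstract}

\section{Introduction}

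Jump diffusions are standard models for asset prices (Merton, 1976), (Kou, 2002), and for many other systems which combine small fluctuations with sudden moves. They are written in continuous time, as
\[
X_t=X_0+\int_0^t b(X_v)\,dv+\int_0^t a(X_v)\,dW_v+\int_0^t\gamma(X_{v-})\,dL_v,
\]
with $W$ a Brownian motion and $L$ a pure jump L\'evy process, but the data are a sample $X_0,X_{\Delta_n},\dots,X_{n\Delta_n}$. We are interested in the drift $b$, when $\Delta_n\to0$ and $T=n\Delta_n\to\infty$. A long line of work asks how fast one has to sample in order to do as well as with the whole path $(X_t)_{t\le T}$.

Most of this work concerns the estimation of a finite dimensional parameter. For continuous processes, the condition $n\Delta_n^2\to0$ of (Florens-Zmirou, 1989) was weakened to $n\Delta_n^3\to0$ in (Yoshida, 1992), and to $n\Delta_n^k\to0$ with $k$ arbitrary in (Kessler, 1997). With jumps, threshold estimators and their efficiency were studied under polynomial conditions on the step in (Shimizu \& Yoshida, 2006), (Gloter, Loukianova, \& Mai, 2018) and (Ogihara \& Uehara, 2023). Our starting point is the paper (Amorino \& Gloter, 2020). It shows that a drift parameter can be estimated with the asymptotic variance of the continuous record as soon as $\Delta_n\to0$, whatever the activity of the jumps.

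That theorem settles the question for one decision problem in a parametric model. If the form of the drift is unknown, and one wants to know that no procedure suffers from the sampling, the relevant notion is Le Cam's asymptotic equivalence. Here much less is known. For scalar continuous diffusions, equivalence of the sample and the path was proved under the condition $n\Delta_n^2\to0$ in (Dalalyan \& Rei\ss, 2006) and, for a non constant volatility, in (Genon-Catalot \& Lar\'edo, 2014). These papers follow the small noise result of (Milstein \& Nussbaum, 1998). With jumps, (Mariucci, 2015) treats a drift which is a function of time only. We know of no necessary condition, and of no result for a state dependent drift in the presence of jumps.

We determine the exact condition, in every dimension $d$, for periodic coefficients and a drift of H\"older smoothness $s>d/2$. Let $\alpha\in(0,2)$ be the activity index of the jumps, and put
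\begin{equation}\label{eq:notation}
K=T^{\frac1{2s+d}},\qquad \lambda=\big(\Delta_n\log(1/\Delta_n)\big)^{1-\frac\alpha2},\qquad
r=\begin{cases}2&\text{if }d=1,\\ 1&\text{if }d\ge2.\end{cases}
\end{equation}
Our main result (Theorems \ref{th:suff} and \ref{th:nec}) is that the sample and the path are asymptotically equivalent if and only if
\begin{equation}\label{eq:rho}
\rho_n:=T\Delta_n^s+K^d(\Delta_nK^2)^{2r}+K^d\lambda^2\longrightarrow0 .
\end{equation}
If $\rho_n\to\infty$, their Le Cam distance tends to its maximal value. For a scalar diffusion the classical condition $n\Delta_n^2\to0$ is therefore exact for Lipschitz drifts, and too strong for any smoother class. As $s$ grows, every polynomial decay of the step becomes admissible, for every $\alpha<2$.

The form of \eqref{eq:rho} has the following explanation. We show that sampling destroys a fraction of order $\lambda+(\Delta_n|k|^2)^r$ of the Fisher information about the Fourier coefficient of $b$ at frequency $k$. The term $\lambda$ comes from jumps which are too small to be detected. The value of $r$ drops in dimension $d\ge2$ because the L\'evy areas are not observed, an obstruction familiar in strong approximation (Clark \& Cameron, 1980). About $K^d$ coefficients stand above the noise level. One might expect the lost fractions to add up, and this is the bound obtained by joining the observations with simulated bridges. In fact only their \emph{squares} add up. A gain of this kind is known for the value of additional independent observations (Mammen, 1986), (Axelrod et al., 2024). To obtain it here we approximate both experiments locally by Gaussian shifts, and compare the shifts through a suitable rotation.

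We borrow several techniques. The completion of a random bracket by an independent Gaussian vector is from (Dalalyan \& Rei\ss, 2007). Martingale embedding and stepwise Gaussian coupling are used for high dimensional central limit theorems in (Eldan, Mikulincer, \& Zhai, 2020) and (Zhai, 2018). The passage from local to global equivalence by sample splitting is due to (Nussbaum, 1996). Lower bounds on deficiencies through the Bayes risk of guessing many signs appear in (Ray \& Schmidt-Hieber, 2018).

The paper is organized as follows. Section \ref{S:model} gives the assumptions. In Section \ref{S:main} we define the experiments, describe the loss of information and state the main results. Section \ref{S:practical} translates them into explicit conditions on the step. Section \ref{S:limit} states two limit theorems, which are proved in the Appendix. The main results are proved in Section \ref{S:proofs}.

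\section{Model, assumptions}\label{S:model}

Let $X$ be a weak solution in $\R^d$ of
\begin{equation}\label{eq:model}
dX_t=b(X_t)\,dt+a(X_t)\,dW_t+\gamma(X_{t-})\,dL_t .
\end{equation}
Here $W=(W^1,\dots,W^d)$ is a standard Brownian motion and $L$ is an independent pure jump L\'evy process with L\'evy measure $F$, whose jumps of size at most one are compensated. We identify $\Z^d$-periodic functions with functions on $\TT=\R^d/\Z^d$. We write $\|h\|_q$ for the norm of $L^q(\TT)$, $\|h\|=\|h\|_2$, $\hat h_k$ for the Fourier coefficients, and $\|h\|_{H^j}^2=\sum_k(1+|k|^2)^j|\hat h_k|^2$. For matrices, $\|\cdot\|$ is the operator norm, $\preceq$ is the order of quadratic forms, and a scalar stands for the corresponding multiple of the identity. The total variation distance is $\TV(P,Q)=\sup_A|P(A)-Q(A)|$.

\subsection{Assumptions}

ASSUMPTION 1 (Coefficients): \textit{The known functions $a,\gamma:\R^d\to\R^{d\times d}$ are periodic, $\mathcal C^\infty$, and invertible at every point.}

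ASSUMPTION 2 (Jumps): \textit{The known measure $F$ has a density such that $F(z)\le C|z|^{-d-\alpha}$ for all $z$, where $\alpha\in(0,2)$. If $\alpha=1$, this density is even.}

The case $F=0$ is included, with any value of $\alpha$.

ASSUMPTION 3 (Drift): \textit{For some $s>d/2$ and $R_0>0$, the unknown drift belongs to the H\"older ball $\Sigma$ of periodic functions $b:\R^d\to\R^d$ whose derivatives of order $0,\dots,\lceil s\rceil-1$ are bounded by $R_0$, those of order $\lceil s\rceil-1$ being H\"older continuous with exponent $s+1-\lceil s\rceil$ and constant $R_0$.}

The next assumption says that $\alpha$ is the true activity index. It is used only in lower bounds.

ASSUMPTION 4 (Exact activity): \textit{$F(z)\ge c|z|^{-d-\alpha}$ in a neighbourhood of the origin, for some $c>0$.}

Assumptions 1 to 3 are in force throughout. The positive constants $c,C$ may change from line to line and do not depend on $n$, on $b\in\Sigma$ or on the starting point.

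By Jackson's theorem, for $h\in\Sigma-\Sigma$ and $y\ge1$ there is a trigonometric polynomial $h_y$ with frequencies $|k|\le y$ such that $\|h-h_y\|_\infty\le Cy^{-s}$. Hence
\begin{equation}\label{eq:jackson}
\sum_{|k|>y}|\hat h_k|^2\le Cy^{-2s},\qquad \sum_{|k|>y}|\hat h_k|\le Cy^{d/2-s}.
\end{equation}
If $s$ is an integer, we also have $\|h\|_{H^s}\le C$.

For $b=0$, equation \eqref{eq:model} has a unique strong solution. By Girsanov's theorem it has, for every bounded $b$, a weak solution which is unique in law. We denote by $\PP^b_x$ the corresponding probability when $X_0=x$. On $[0,t]$,
\begin{equation}\label{eq:girsanov}
\frac{d\PP_x^{b+h}}{d\PP_x^{b}}=\exp\Big(\int_0^t a^{-1}h(X_v)\cdot dW_v-\frac12\int_0^t|a^{-1}h(X_v)|^2dv\Big),\qquad
\TV(\PP_x^{b+h},\PP_x^b)\le C\sqrt t\,\|h\|_\infty ,
\end{equation}
where $W$ is the driving Brownian motion under $\PP^b_x$. Since $a$ is invertible, $W$ is a measurable function of the path.

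\subsection{Ergodic properties of solutions}

We use the following heat kernel bounds.

\begin{lemma}[Chen, Hu, Xie, \& Zhang, 2017]\label{lem:heat}
For $b\in\Sigma$ the process has a transition density, and for $0<t\le1$,
\[
c\,t^{-d/2}e^{-C|y|^2/t}\le p_t^b(x,x+y)\le \bar p_t(y):=C\,t^{-d/2}e^{-c|y|^2/t}+\frac{C\,t}{(|y|+\sqrt t)^{d+\alpha}} .
\]
\end{lemma}

Theorems 1.1 and 1.3 of that paper give these bounds, for $d\ge2$, for generators with a uniformly elliptic H\"older diffusion matrix, a bounded time dependent drift, and a jump kernel $\kappa(x,y)|y|^{-d-\alpha}$ with $\kappa\ge0$ bounded. When $\alpha=1$ they require a cancellation condition, which holds if $\kappa$ is even in $y$. Our generator has this form. Their kernel solves its martingale problem, so it is our transition density. The constants are uniform over $\Sigma$, because any sequence of drifts can be placed on successive time intervals to form one bounded drift. For $d=1$, apply the result to the pair $(X,W'+L')$, where $W'$ is an independent Brownian motion and $(L,L')$ has L\'evy density $F(z_1)1_{\{|z_2|\le|z_1|\}}/(2|z_1|)$, and integrate out the second coordinate.

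By Lemma \ref{lem:heat}, $\E_x^b[|X_t-x|^2\wedge1]\le Ct$, and the transition density of the Markov process $\bar X=X \bmod \Z^d$ lies in $[c,C]$ at all times $t\ge1$. By Doeblin's theorem, $\bar X$ has a unique invariant law $\pi_b$, with density in $[c,C]$, and
\begin{equation}\label{eq:mixing}
\sup_x\TV\big(\PP_x^b(\bar X_t\in\cdot\,),\pi_b\big)\le Ce^{-ct},\qquad \TV(\pi_b,\pi_{b'})\le C\|b-b'\|_\infty .
\end{equation}
The second bound follows from $\TV(\pi_b,\pi_{b'})\le(1-c)\TV(\pi_b,\pi_{b'})+C\|b-b'\|_\infty$, which uses \eqref{eq:girsanov} with $t=1$. We take $X_0\in[0,1)^d$ with law $\pi_b$, and then write $\PP^b$ and $\E^b$.

\section{Construction of the experiments and main results}\label{S:main}

\subsection{Construction of the experiments}

We write $\Delta=\Delta_n$ and $T=n\Delta$, and we assume $\Delta\to0$ and $T\to\infty$. The quantities $K$, $\lambda$, $r$ and $\rho_n$ are those of \eqref{eq:notation} and \eqref{eq:rho}.

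\begin{definition}
The experiment $\cE_T^\Delta$ consists in observing $(X_{i\Delta})_{0\le i\le n}$, and the experiment $\cE_T^0$ in observing $(X_t)_{0\le t\le T}$, under $\PP^b$, $b\in\Sigma$.
\end{definition}

The deficiency of $\cE=(P_b)$ with respect to $\cE'=(P'_b)$ is $\delta(\cE,\cE')=\inf_{\mathcal K}\sup_b\TV(\mathcal KP_b,P_b')$, where $\mathcal K$ ranges over Markov kernels. The Le Cam distance is the larger of the two deficiencies (Le Cam \& Yang, 2000). The sample is a function of the path, so the Le Cam distance between our two experiments is
\[
\delta_n:=\delta(\cE_T^\Delta,\cE_T^0)\in[0,1].
\]

We first describe the information lost by sampling. Fix $b\in\Sigma$ and a continuous periodic direction $h$. By \eqref{eq:girsanov}, the score of the path on $[0,\Delta]$ is
\[
S=\int_0^\Delta g(X_t)\cdot dW_t,\qquad g=a^{-1}h,
\]
and the score of $(X_0,X_\Delta)$ is its conditional expectation. The two Fisher informations per unit of time are the quadratic forms
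\[
I_b(h)=I_b^0(h)=\int_\TT|a^{-1}h|^2d\pi_b,\qquad I_b^\Delta(h)=\frac1\Delta\,\E^b\big[\E^b[S\,|\,X_0,X_\Delta]^2\big],
\]
and the loss is
\[
D_b(h)=I_b(h)-I_b^\Delta(h)=\frac1\Delta\,\E^b\big[\Var^b(S\,|\,X_0,X_\Delta)\big].
\]

\begin{theorem}\label{th:upper}
Suppose that Assumptions 1 to 3 hold. For $\Delta$ small enough, all $b\in\Sigma$ and all $h$,
\[
0\le D_b(h)\le\sum_{k\in\Z^d}\ell_k|\hat h_k|^2,\qquad \ell_k:=C\min\{1,\ \lambda+(\Delta|k|^2)^r\}.
\]
\end{theorem}

Both terms in $\ell_k$ have the right order. Fix a nonzero $\mathcal C^\infty$ function $\phi$ with compact support in $(0,1)^d$, and let $(e_j)$ be the canonical basis of $\R^d$. For an integer $J$, let $\mathcal V_J$ be the span of the periodized functions
\begin{equation}\label{eq:bumps}
h_m(x)=\phi(Jx-m)\,a(x)e_1,\qquad m\in\{0,\dots,J-1\}^d .
\end{equation}

\begin{theorem}\label{th:lower}
Suppose that Assumptions 1 to 3 hold, and take $b=0$. There are constants $c>0$ and $A\ge1$ such that, for $J\ge A$, $\Delta\le1/A$ and $h\in\mathcal V_J$:
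\begin{enumerate}
\item[(i)] if $A\lambda\le(\Delta J^2)^r\le1/A$, then $D_0(h)\ge c\,(\Delta J^2)^r I_0(h)$;
\item[(ii)] if Assumption 4 holds and $(\Delta J^2)^r\le\lambda/A$, then $D_0(h)\ge c\,\lambda\, I_0(h)$.
\end{enumerate}
\end{theorem}

\subsection{Main results}

\begin{theorem}[Sufficiency]\label{th:suff}
Suppose that Assumptions 1 to 3 hold. If $\rho_n\to0$, then $\delta_n\to0$.
\end{theorem}

Define the critical index
\[
\alpha_d:=2-\frac{2rd}{d+4r},\qquad\text{that is,}\quad \alpha_1=\frac{14}9\quad\text{and}\quad\alpha_d=\frac8{d+4}\ \text{ for }d\ge2 .
\]

\begin{theorem}[Necessity]\label{th:nec}
Suppose that Assumptions 1 to 3 hold, and that either $\alpha<\alpha_d$ or Assumption 4 holds. If $\delta_n\to0$, then $\rho_n\to0$. If $\rho_n\to\infty$, then $\delta_n\to1$.
\end{theorem}

\begin{remark}
When $\rho_n\to0$, every procedure designed for the continuous record has a randomized counterpart based on the sample with the same risk up to $o(1)$, uniformly over $b\in\Sigma$ and over losses with values in $[0,1]$. This covers estimators, tests and confidence bands at once. When $\rho_n\to\infty$, the proof gives a Bayesian decision problem which can be solved with probability tending to one from the path, and only with probability tending to zero from the sample.
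\end{remark}

\begin{remark}
Equivalence is strictly more demanding than the attainment of the usual nonparametric rate. By Proposition \ref{prop:pilot} below, the rate $T^{-s/(2s+d)}$ is reached from the sample as soon as $T\Delta^s\le1$, even if the other two terms of $\rho_n$ diverge.
\end{remark}

\section{Practical form of the sampling condition}\label{S:practical}

\subsection{Explicit conditions on the step}

The second and third terms of $\rho_n$ are positive powers of
\[
T\Delta^{\frac{2r(2s+d)}{d+4r}}\qquad\text{and}\qquad T\big(\Delta\log(1/\Delta)\big)^{\frac{(2-\alpha)(2s+d)}d}
\]
respectively. The first of these exponents is smaller than $s$ exactly when $s>2r$, and smaller than the second exactly when $\alpha<\alpha_d$. Theorems \ref{th:suff} and \ref{th:nec} therefore give the following.

\begin{corollary}\label{cor}
Suppose that Assumptions 1 to 3 hold with $\alpha<\alpha_d$; this includes the case without jumps. Then $\delta_n\to0$ if and only if the condition in the table holds.
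\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|l|l|}
\hline
$d=1$ & $n\Delta_n^{1+s}\to0$ \ if $s\le4$ & $n\Delta_n^{(8s+13)/9}\to0$ \ if $s\ge4$\\ \hline
$d\ge2$ & $n\Delta_n^{1+s}\to0$ \ if $s\le2$ & $n\Delta_n^{(4s+3d+4)/(d+4)}\to0$ \ if $s\ge2$\\ \hline
\end{tabular}
\end{center}
If instead $\alpha\ge\alpha_d$ and Assumption 4 holds, then $\delta_n\to0$ if and only if
\[
n\Delta_n^{1+s}\to0\qquad\text{and}\qquad n\Delta_n\big(\Delta_n\log(1/\Delta_n)\big)^{(2-\alpha)(2s+d)/d}\to0 .
\]
\end{corollary}

Thus jumps of index below $\alpha_d$ have no effect on the required frequency. For example, if $d=1$, $s=4$ and $\alpha<14/9$, the exact condition is $n\Delta_n^5\to0$. All the exponents tend to infinity with $s$. So if $\Delta_n\le n^{-\varepsilon}$ for some $\varepsilon>0$, equivalence holds over every sufficiently smooth H\"older ball. This is a nonparametric counterpart, valid for all bounded losses, of the results of (Kessler, 1997) and (Amorino \& Gloter, 2020).

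\subsection{Conclusion and perspectives}

We have identified the frequency at which a sample can replace the path for all inference on a nonparametric drift. Our proofs use periodicity, which provides uniform mixing and an invariant density bounded from below. They also use $s>d/2$, for the Gaussian approximation. We do not treat confining drifts on the whole space, smaller values of $s$, or irregular grids. As in (Amorino \& Gloter, 2020), the functions $a$, $\gamma$ and $F$ are known. The kernel which turns the sample into a path is not in closed form, and a computable version of it would be useful.

\section{Limit theorems}\label{S:limit}

Fix $\beta$ with $1/4<\beta<s/(2s+d)$, which is possible because $s>d/2$. For $b_0\in\Sigma$ let
\[
\Sigma(b_0)=\{b\in\Sigma:\ \|b-b_0\|_\infty\le T^{-\beta}\}.
\]
Given a quadratic form $Q(h)=|Bh|^2$, with $B$ linear into a Hilbert space, let $\cG(Q)$ be the Gaussian shift experiment in which $Bh$ is observed in standard white noise. Up to equivalence, it depends on $Q$ and not on the choice of $B$.

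\begin{proposition}\label{prop:gauss}
Suppose that Assumptions 1 to 3 hold. Over the parameter set $\Sigma(b_0)$, with $h=b-b_0$, the Le Cam distance between $\cE_T^\Delta$ and $\cG(TI_{b_0}^\Delta)$ tends to zero uniformly in $b_0\in\Sigma$. The same is true for $\cE_T^0$ and $\cG(TI_{b_0})$.
\end{proposition}

The next result shows that these neighbourhoods can be found from the sample.

\begin{proposition}\label{prop:pilot}
Suppose that Assumptions 1 to 3 hold and that $T\Delta^s\le1$. There is an estimator $\hat b$, based on the sample and with values in a finite subset of $\Sigma$, such that
\[
\lim_{A\to\infty}\ \limsup_{n\to\infty}\ \sup_{b\in\Sigma}\ \PP^b\big(\|\hat b-b\|>AK^{-s}\ \text{ or }\ \|\hat b-b\|_\infty>T^{-\beta}\big)=0 .
\]
\end{proposition}

\section{Proof of main results}\label{S:proofs}

\subsection{Development of the score}

We fix $b\in\Sigma$ and drop it from the notation. Let $w=C_*(\Delta\log(1/\Delta))^{1/2}$, with $C_*$ so large that the Gaussian tails beyond $w$ which occur below are $O(\Delta^4)$. Note that $w^{2-\alpha}\asymp\lambda$ and $\Delta w^{-\alpha}\asymp\lambda/\log(1/\Delta)$. Let $\chi$ be the projection of $\R^d$ onto the closed ball of radius $w$.

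\begin{lemma}\label{lem:incr}
Let $R_t=X_t-x-a(x)W_t$. For $t\le\Delta$ and $j=1,2$,
\[
\E_x\big[|R_t|^2\wedge w^2\big]\le C\Delta\lambda,\qquad
\E_x\big|\chi(X_t-x)^{\otimes j}-(a(x)W_t)^{\otimes j}\big|^2\le Cw^{2j-2}\Delta\lambda .
\]
\end{lemma}

\begin{proof}
The event that $L$ has a jump larger than $w$ before time $\Delta$ has probability at most $C\Delta w^{-\alpha}$, and contributes at most $C\Delta\lambda$ to the first expectation. Outside this event, $R_t$ is the sum of three terms. The integral $\int_0^t(a(X_v)-a(x))dW_v$ has second moment at most $C\Delta^2$. The compensated sum of the jumps of size at most $w$ has second moment at most $C\Delta w^{2-\alpha}$. The remaining drift is bounded by $C\Delta(w^{1-\alpha}+\log(1/w))$, and the square of this is $O(\Delta\lambda)$. This proves the first bound. The second follows from $|\chi(X_t-x)-\chi(a(x)W_t)|\le|R_t|\wedge2w$, from $|\chi|\le w$, and from the choice of $C_*$.
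\end{proof}

For smooth $g$ and $j,l\in\{0,1,2\}$ define
\[
S_j=\frac1{j!}\int_0^\Delta\nabla^jg(X_0)\big[(a(X_0)W_t)^{\otimes j}\big]\cdot dW_t,\qquad
\cR_l(g)=\frac{\lambda}{\log(1/\Delta)}\|g\|^2+\Delta^{l+1}\|g\|_{H^{l+1}}^2 .
\]
For $1\le j\le l$, Young's inequality gives $\mu y^j\le\mu^{(l+1)/(l+1-j)}+y^{l+1}$. Take $\mu=\lambda\log^j(1/\Delta)$ and $y=\Delta(1+|k|^2)$. Since the exponent of $\mu$ exceeds one, we obtain
\begin{equation}\label{eq:young}
\lambda w^{2j}\|g\|_{H^j}^2\le C\,\cR_l(g),\qquad1\le j\le l .
\end{equation}

\begin{lemma}\label{lem:taylor}
For $l\in\{0,1,2\}$, we have $\Delta^{-1}\E\big|S-\sum_{j\le l}S_j\big|^2\le C\,\cR_l(g)$.
\end{lemma}

\begin{proof}
Let $P(x;y)=\sum_{j\le l}\nabla^jg(x)[y^{\otimes j}]/j!$. By It\^o's isometry it is enough to bound $\E|g(X_t)-P(X_0;a(X_0)W_t)|^2$ for $t\le\Delta$. The invariant density is bounded. So, by Lemma \ref{lem:incr}, replacing $a(X_0)W_t$ with $\chi(X_t-X_0)$ costs at most $C\sum_{1\le j\le l}\lambda w^{2j}\|g\|^2_{H^j}$. After this replacement, Lemma \ref{lem:heat} and Taylor's formula in $L^2(\TT)$ bound the expectation by
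\[
C\int\|g(\cdot+y)-P(\cdot\,;\chi(y))\|^2\,\bar p_t(y)\,dy
\le C\|g\|^2_{H^{l+1}}\int_{|y|\le w}|y|^{2l+2}\bar p_t(y)\,dy+C\sum_{j\le l}w^{2j}\|g\|_{H^j}^2\int_{|y|>w}\bar p_t(y)\,dy .
\]
The first integral on the right is at most $C\Delta^{l+1}+C\Delta w^{2l}\lambda\le C\Delta^{l+1}$. The second is at most $C\lambda/\log(1/\Delta)$. We conclude with \eqref{eq:young}.
\end{proof}

\subsection{Proof of Theorem \ref{th:upper}}

\begin{proof}
Consider the seminorm $[V]=\big(\Delta^{-1}\E[\Var(V\,|\,X_0,X_\Delta)]\big)^{1/2}$, so that $D_b(h)=[S]^2$. It vanishes on functions of $(X_0,X_\Delta)$, and $[V]^2\le\Delta^{-1}\E V^2$. Since $\chi(X_\Delta-X_0)$ is such a function and $S_0=g(X_0)\cdot W_\Delta$, Lemma \ref{lem:incr} gives, for any scalar function $f$,
\begin{equation}\label{eq:S0}
[S_0]^2\le C\lambda\|g\|^2,\qquad\big[f(X_0)(W_\Delta^1)^2\big]^2\le C\lambda w^2\|f\|^2 .
\end{equation}
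If $d=1$, then $S_1=\frac12(ag')(X_0)\big((W_\Delta)^2-\Delta\big)$, so \eqref{eq:S0} and \eqref{eq:young} yield
\begin{equation}\label{eq:S1}
[S_1]^2\le C\,\cR_l(g)\qquad(d=1,\ l=1,2).
\end{equation}
Applying Lemma \ref{lem:taylor} with $l=r-1$, we get in every dimension
\begin{equation}\label{eq:SS0}
[S-S_0]^2\le C\,\cR_{r-1}(g).
\end{equation}
As $a^{-1}$ is smooth and $\Delta^r\le\lambda$, it follows that $D_b(h)\le C\sum_k(\lambda+(\Delta|k|^2)^r)|\hat h_k|^2$ for smooth $h$. For general $h$, write $h=h'+h''$, where $h'$ contains the frequencies $|k|\le\Delta^{-1/2}$. Then use $D_b(h)\le2D_b(h')+2D_b(h'')$ and $D_b(h'')\le I_b(h'')\le C\|h''\|^2$.
\end{proof}

\subsection{Proof of Theorem \ref{th:lower}}

In this subsection $b=0$. We first show that the leading terms of the score cannot be recovered from $X_\Delta$.

\begin{lemma}\label{lem:var}
The following hold for $\Delta$ small enough, uniformly in $x$.
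\begin{enumerate}
\item[(i)] Let $V=\Delta^{-3/2}\int_0^\Delta(W_t)^2dW_t$ if $d=1$. Let $V=\Delta^{-1}\int_0^\Delta(e\cdot W_t)\,dW_t^1$ if $d\ge2$, where $e$ is any unit vector orthogonal to $e_1$. Then $\E_x[\Var(V\,|\,X_\Delta)]\ge c$.
\item[(ii)] Under Assumption 4, $\E_x[\Var(W_\Delta^1\,|\,X_\Delta)]\ge c\Delta\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $0<\eta\le1/2$ and $t=(1-\eta)\Delta$. Define $V_\eta$ like $V$, with the integral stopped at $t$. Then $\E|V-V_\eta|^2\le C\eta$.

The conditional law of $V_\eta$ given $W_t$ is not a point mass. For $d=1$ this follows from $\int_0^t(W_v)^2dW_v=(W_t)^3/3-\int_0^tW_v\,dv$. For $d\ge2$, the variable $V_\eta$ is a nondegenerate Gaussian given $W_t$ and the path of $e\cdot W$. By scaling and rotation invariance, there is thus $c_1>0$, independent of $\eta$, $\Delta$ and $e$, such that $\E[1\wedge|V_\eta-f(W_t)|^2]\ge c_1$ for all measurable $f$.

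By Lemma \ref{lem:heat}, the law of $X_\Delta$ given the past at time $t$ dominates $c_2N(X_t,c_3\eta\Delta)$, where $c_2,c_3$ do not depend on $\eta$. Let $Z$ be an independent standard Gaussian vector. For any $f$,
\[
\E_x|V_\eta-f(X_\Delta)|^2\ge c_2\,\E_x\big[1\wedge|V_\eta-f(X_t+\sqrt{c_3\eta\Delta}\,Z)|^2\big]
\ge c_2\Big(c_1-C\,\E_x\Big[1\wedge\frac{|R_t|}{\sqrt{\eta\Delta}}\Big]\Big).
\]
In the last step we moved the centre of the Gaussian law from $X_t$ to $x+a(x)W_t$, and paid the total variation distance. By Lemma \ref{lem:incr} the last expectation is at most $C\sqrt{\lambda/\eta}$. The claim follows from the triangle inequality, by taking first $\eta$ and then $\Delta$ small.

(ii) Let $U=e_1\cdot a(x)^{-1}R_\Delta$. As $U+W^1_\Delta$ is a function of $X_\Delta$, it is enough to prove $\E_x|U-f(X_\Delta)|^2\ge c\Delta\lambda$ for all $f$. Let $v=\eta w$, where the small constant $\eta$ is fixed below, and let
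\[
\mathcal Z=\{z:\ |z|\le C_1v,\ \ e_1\cdot a(x)^{-1}\gamma(x)z\ge4v\}.
\]
For $C_1$ large enough, independently of $\eta$, we have $F(\mathcal Z)\asymp v^{-\alpha}$. Let $\sigma$ be the first time at which $L$ has a jump in $\mathcal Z$, let $z_\sigma$ be this jump, and put $B=\{\sigma\le\Delta/2\}$. Then $\PP(B)\sim\Delta F(\mathcal Z)/2$.

Since $\sqrt\Delta=o(v)$, we have $\sup_{y,\,t\le\Delta}\PP_y(|X_t-y|>\varepsilon v)\to0$ for every $\varepsilon>0$. The compensation formula gives
\[
\PP_x\big(B,\ |X_{\sigma-}-x|>\varepsilon v\big)\le F(\mathcal Z)\int_0^\Delta\PP_x(|X_t-x|>\varepsilon v)\,dt=o(\PP(B)).
\]
Conditionally on $B$ we also have $X_\Delta-X_\sigma=o_P(v)$, by the strong Markov property, and $W_\Delta=o_P(v)$, by independence. Hence $X_\Delta-x=\gamma(x)z_\sigma+o_P(v)$ given $B$, and
\begin{equation}\label{eq:B}
\PP_x\big(U\ge3v,\ |X_\Delta-x|\le C_2v\ \big|\ B\big)\to1,
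\end{equation}
with $C_2$ independent of $\eta$. On the other hand, Lemma \ref{lem:incr} gives $\PP_x(U>v)\le C\Delta\lambda/v^2=o(\lambda)$.

Let $\mathcal A=\{y:|y-x|\le C_2v,\ f(y)>2v\}$. If $\PP_x(X_\Delta\in\mathcal A)\ge\lambda$, then $\E_x|U-f(X_\Delta)|^2\ge v^2\lambda/2\ge\Delta\lambda$. Otherwise, the lower bound in Lemma \ref{lem:heat} shows that $\mathcal A$ has Lebesgue measure at most $C\lambda\Delta^{d/2-C\eta^2}$. We fix $\eta$ so small that this is $o(\Delta^{d/2})$. The Markov property at time $\Delta/2$ and the bound $\bar p_{\Delta/2}\le C\Delta^{-d/2}$ then give $\PP_x(X_\Delta\in\mathcal A\,|\,B)\to0$. With \eqref{eq:B} we get $\E_x|U-f(X_\Delta)|^2\ge v^2\PP(B)/2\ge c\Delta\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}]
For $h\in\mathcal V_J$ we have $g=fe_1$, where $f$ is a combination of the functions $\phi(J\cdot-m)$. Their supports are disjoint, so $\|g\|_{H^j}\le CJ^j\|f\|$. Also $I_0(h)\asymp\|f\|^2$. Put $\theta=\Delta J^2$.

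If $d=1$, then $S_2=\frac12(a^2f'')(X_0)\Delta^{3/2}V$. Lemma \ref{lem:var}(i) gives $[S_2]^2\ge c\Delta^2\|f''\|^2\ge c\theta^2\|f\|^2$.

If $d\ge2$, write $(a^\top\nabla f)(X_0)=y_1e_1+y'$ with $y'$ orthogonal to $e_1$. Then
\[
S_1=\tfrac12y_1\big((W_\Delta^1)^2-\Delta\big)+\int_0^\Delta(y'\cdot W_t)\,dW_t^1 .
\]
By \eqref{eq:S0} and \eqref{eq:young}, the squared seminorm of the first term is at most $C\cR_1(g)$. By Lemma \ref{lem:var}(i), that of the second is at least $c\Delta\|(ae_2)\cdot\nabla f\|^2$. The vector $ae_2$ is bounded away from zero and varies by $O(1/J)$ on each cube of side $1/J$, and $\int|e\cdot\nabla\phi|^2\ge c$ for all unit vectors $e$. So this quantity is at least $c\theta\|f\|^2$ for $J$ large.

In both cases, Lemma \ref{lem:taylor} with $l=r$, together with \eqref{eq:S0} and \eqref{eq:S1}, gives
\[
[S]\ge\big(c\,\theta^{r/2}-C\theta^{(r+1)/2}-C\sqrt\lambda\big)\|f\| .
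\]
This proves (i) for $A$ large. Under Assumption 4, Lemma \ref{lem:var}(ii) gives $[S_0]^2\ge c\lambda\|f\|^2$. By \eqref{eq:SS0},
\[
[S]\ge\big(c\sqrt\lambda-C\sqrt{\lambda/\log(1/\Delta)}-C\theta^{r/2}\big)\|f\|,
\]
which proves (ii).
\end{proof}

\subsection{Sufficiency of the sampling condition}

The next lemma turns a bound on the difference of two information matrices into a bound on the distance between the Gaussian shifts. It is the reason why the losses enter through their squares. The matrices need not commute.

\begin{lemma}\label{lem:rotation}
Let $Q_0\succeq c_0>0$, $Q_1\succeq0$ and $\Lambda\succ0$ be symmetric matrices with $-\Lambda\preceq Q_1-Q_0\preceq\Lambda$. There are square matrices $B_0,B_1$ with $B_i^\top B_i=Q_i$ and $|(B_1-B_0)h|\le c_0^{-1/2}|\Lambda h|$ for all $h$.
\end{lemma}

\begin{proof}
The symmetric matrix $Y=\int_0^\infty e^{-t\Lambda}(Q_1-Q_0)e^{-t\Lambda}dt$ solves $Y\Lambda+\Lambda Y=Q_1-Q_0$. It satisfies $\pm Y\preceq\int_0^\infty\Lambda e^{-2t\Lambda}dt=1/2$. Solve $\dot B_t=(B_t^\top)^{-1}Y\Lambda$ with $B_0=Q_0^{1/2}$. Along the solution, $\frac d{dt}B_t^\top B_t=Q_1-Q_0$, so
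\[
B_t^\top B_t=(1-t)Q_0+tQ_1\succeq c_0(1-t).
\]
Hence the solution exists on $[0,1)$, and $|\dot B_th|\le\frac12(c_0(1-t))^{-1/2}|\Lambda h|$. This is integrable in $t$, so $B_t$ has a limit $B_1$ with the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:suff}]
\emph{Step 1: local equivalence.} Let $\Sigma_A(b_0)=\{b\in\Sigma(b_0):\|b-b_0\|\le AK^{-s}\}$ with $A\ge1$. We claim that, over this set and uniformly in $b_0\in\Sigma$,
\begin{equation}\label{eq:local}
\delta(\cE_T^\Delta,\cE_T^0)\le CA\sqrt{\rho_n}+o(1).
\end{equation}
By Proposition \ref{prop:gauss} it is enough to compare $\cG(TI^\Delta_{b_0})$ and $\cG(TI_{b_0})$. By \eqref{eq:jackson}, removing the frequencies $|k|>T^{1/s}$ from $h=b-b_0$ changes both shifts by $o(1)$, so we may work in finite dimension. We have $I_{b_0}(h)\ge c\|h\|^2$. Theorem \ref{th:upper} allows us to apply Lemma \ref{lem:rotation}, with $\Lambda$ the Fourier multiplier $(\ell_k)$. Thus the distance between the two shifts is at most $C\sup_h(T\sum_k\ell_k^2|\hat h_k|^2)^{1/2}+o(1)$. Since $T=K^{2s+d}$,
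\[
T\sum_k\ell_k^2|\hat h_k|^2\le CA^2K^d\lambda^2+CT\sum_k\min\{1,(\Delta|k|^2)^{2r}\}|\hat h_k|^2 .
\]
If $s<2r$, summing \eqref{eq:jackson} over dyadic shells bounds the last term by $CT\Delta^s$. If $s=2r$, the same bound follows from $\|h\|_{H^s}\le C$. If $s>2r$, we use $\|h\|\le AK^{-s}$ for $|k|\le K$ and \eqref{eq:jackson} for $|k|>K$, and obtain $CA^2T\Delta^{2r}K^{4r-2s}=CA^2K^d(\Delta K^2)^{2r}$. This proves \eqref{eq:local}.

\emph{Step 2: two independent halves.} By the \emph{piece} of the path over $[t,t']$ we mean $(\bar X_t,(X_v-X_t)_{t\le v\le t'})$, and similarly for the sample. Let $T'$ be the largest multiple of $\Delta$ with $2T'\le T-\log^2T$. By \eqref{eq:mixing}, the joint law of the pieces over $[0,T']$ and $[T-T',T]$ is within $o(1)$ of the product of their laws, uniformly in $b$. Consider the chain of experiments
\[
\cE_T^\Delta\ \longrightarrow\ \cE_{T'}^\Delta\otimes\cE_{T'}^\Delta\ \longrightarrow\ \cE_{T'}^\Delta\otimes\cE_{T'}^0\ \longrightarrow\ \cE_{T'}^0\otimes\cE_{T'}^0\ \longrightarrow\ \cE_T^0 .
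\]
We show that each has a vanishing deficiency with respect to the next. For the first arrow this has just been said. Step 1 and Proposition \ref{prop:pilot} apply with $T'$ in place of $T$, because $\rho_n$ is increasing in $T$.

For the second arrow, compute $\hat b$ from the first factor, and apply to the second factor the kernel given by \eqref{eq:local} for $b_0=\hat b$. Only finitely many kernels are involved. By independence, the error is at most $\PP^b(b\notin\Sigma_A(\hat b))+CA\sqrt{\rho_n}+o(1)$. Let $n\to\infty$ and then $A\to\infty$. The third arrow is treated in the same way, with $\hat b$ computed from the sampled values of the second factor.

\emph{Step 3: the middle piece.} For the last arrow we may assume, at a cost $o(1)$, that the two pieces have their true joint law. Let $x=\bar X_{T'}$ and $y=\bar X_{T-T'}$. Given the two pieces, the middle piece is distributed as a path under $\PP^b_x$ conditioned to end at $y$ modulo $\Z^d$. We simulate it from the same conditional law with $b$ replaced by $\hat b$, computed from the first piece, and we concatenate the three pieces.

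For any two laws $P,Q$ and any statistic $y$, one has $\E_P\,\TV(P(\cdot|y),Q(\cdot|y))\le2\,\TV(P,Q)$. We use this conditionally on the first piece. By \eqref{eq:girsanov}, the error is at most $\E^b[1\wedge C\log T\,\|\hat b-b\|_\infty]$, which tends to zero uniformly in $b$.
\end{proof}

\subsection{Necessity of the sampling condition}

\begin{lemma}\label{lem:signs}
Let $J=J_n$ be positive integers and $\ell=\ell(n)\in[0,1]$ be such that $D_0\ge\ell I_0$ on $\mathcal V_J$. Then
\[
\delta_n\ge1-\exp\big(-c\,\ell^2\min\{J^d,TJ^{-2s}\}\big)-o(1).
\]
\end{lemma}

\begin{proof}
The functions $h_m$ of \eqref{eq:bumps} are orthogonal for $I_0$, and $I_0(h_m)\asymp J^{-d}$. For signs $\sigma=(\sigma_m)$ put
\[
b_\sigma=\vartheta\sum_m\frac{\sigma_mh_m}{\sqrt{TI_0(h_m)}},\qquad\vartheta=c_0\min\{1,\sqrt T\,J^{-s-d/2}\}.
\]
For $c_0\le1$ small enough, $b_\sigma\in\Sigma$. Moreover $\|b_\sigma\|_\infty\le C\min\{\sqrt{J^d/T},J^{-s}\}\le CK^{-s}$, so $b_\sigma\in\Sigma(0)$ for large $n$. We restrict both experiments to these drifts and apply Proposition \ref{prop:gauss}.

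Let $\mathcal H(\vartheta)$ be the observation of independent $N(\vartheta\sigma_m,1)$ variables. Then $\cG(TI_0)$ is equivalent to $\mathcal H(\vartheta)$. Since $I^\Delta_0\le(1-\ell)I_0$ on $\mathcal V_J$, the experiment $\cG(TI_0^\Delta)$ is a randomization of $\mathcal H(\vartheta')$, where $\vartheta'=\vartheta\sqrt{1-\ell}$. Hence $\delta_n\ge\delta(\mathcal H(\vartheta'),\mathcal H(\vartheta))-o(1)$.

Put the uniform prior on $\sigma$, and consider the problem of guessing at least $j$ signs correctly. Given the data, the signs are independent, and the probability of each correct guess is maximized by taking the sign of the corresponding observation. So the best probability of success in $\mathcal H(\vartheta)$ is $\PP(\mathrm{Bin}(J^d,\Phi(\vartheta))\ge j)$, where $\Phi$ is the standard normal distribution function.

The deficiency is at least the difference between the best probabilities for $\vartheta$ and for $\vartheta'$. Binomial laws have a monotone likelihood ratio, so the maximum of this difference over $j$ is the total variation distance between the two binomial laws. This distance is at least one minus their Hellinger affinity. Since $\Phi(\vartheta)-\Phi(\vartheta')\ge c\vartheta\ell$, the affinity is at most $\exp(-cJ^d\vartheta^2\ell^2)$.
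\end{proof}

\begin{proof}[Proof of Theorem \ref{th:nec}]
By passing to subsequences, we may assume that the three terms of $\rho_n$ and the ratio $(\Delta K^2)^r/\lambda$ converge in $[0,\infty]$, and that $\rho_n\to\rho\in(0,\infty]$. It is enough to find $J$ and $\ell$ as in Lemma \ref{lem:signs} such that $\varrho_n:=\ell^2\min\{J^d,TJ^{-2s}\}$ stays away from zero, and tends to infinity if $\rho=\infty$.

Suppose first that $\lim T\Delta^s\ge\rho/2$. Take $J=\lfloor A^{-1/(2r)}\Delta^{-1/2}\rfloor$, with $A$ from Theorem \ref{th:lower}. Part (i) of that theorem allows a constant $\ell>0$, and $\varrho_n\ge c\min\{\Delta^{-d/2},T\Delta^s\}$, as required.

Otherwise $T\Delta^s$ is bounded, which implies $\Delta K^2\to0$, and $K^d\big((\Delta K^2)^{2r}+\lambda^2\big)$ has a limit at least $\rho/2$. There are two cases.

If $(\Delta K^2)^r/\lambda$ has a nonzero limit, take $J=\lceil A'K\rceil$ with $A'$ a large constant. Theorem \ref{th:lower}(i) gives $\ell\ge c((\Delta K^2)^r+\lambda)$. As $\min\{J^d,TJ^{-2s}\}\asymp K^d$, we are done.

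If $(\Delta K^2)^r/\lambda\to0$, then $\lim K^d\lambda^2\ge\rho/2$. For large $n$ we also have $K^2\le\lambda^{1/r}/\Delta$, whence
\[
K^d\lambda^2\le\lambda^{\frac{d+4r}{2r}}\Delta^{-d/2}.
\]
The right side tends to zero when $\alpha<\alpha_d$. So this case can occur only if $\alpha\ge\alpha_d$, and then Assumption 4 holds. Theorem \ref{th:lower}(ii) with $J=\lceil K\rceil$ gives $\ell=c\lambda$ and $\varrho_n\ge cK^d\lambda^2$.
\end{proof}

\section*{References}
\small

Amorino, C., \& Gloter, A. (2020). Contrast function estimation for the drift parameter of ergodic jump diffusion process. Scand. J. Statist., 47, 279--346. arXiv:1807.08965.

Axelrod, B., Garg, S., Han, Y., Sharan, V., \& Valiant, G. (2024). On the statistical complexity of sample amplification. Ann. Statist., 52. arXiv:2201.04315.

Chen, Z.-Q., Hu, E., Xie, L., \& Zhang, X. (2017). Heat kernels for non-symmetric diffusion operators with jumps. J. Differential Equations, 263, 6576--6634. arXiv:1611.05762.

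Clark, J. M. C., \& Cameron, R. J. (1980). The maximum rate of convergence of discrete approximations for stochastic differential equations. Lecture Notes in Control and Inform. Sci., 25, 162--171.

Dalalyan, A., \& Rei\ss, M. (2006). Asymptotic statistical equivalence for scalar ergodic diffusions. Probab. Theory Related Fields, 134, 248--282.

Dalalyan, A., \& Rei\ss, M. (2007). Asymptotic statistical equivalence for ergodic diffusions: the multidimensional case. Probab. Theory Related Fields, 137, 25--47.

Eldan, R., Mikulincer, D., \& Zhai, A. (2020). The CLT in high dimensions: quantitative bounds via martingale embedding. Ann. Probab., 48, 2494--2524.

Florens-Zmirou, D. (1989). Approximate discrete-time schemes for statistics of diffusion processes. Statistics, 20, 547--557.

Genon-Catalot, V., \& Lar\'edo, C. (2014). Asymptotic equivalence of nonparametric diffusion and Euler scheme experiments. Ann. Statist., 42, 1145--1165.

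Gloter, A., Loukianova, D., \& Mai, H. (2018). Jump filtering and efficient drift estimation for L\'evy-driven SDEs. Ann. Statist., 46, 1445--1480.

Kessler, M. (1997). Estimation of an ergodic diffusion from discrete observations. Scand. J. Statist., 24, 211--229.

Kou, S. G. (2002). A jump-diffusion model for option pricing. Management Science, 48, 1086--1101.

Le Cam, L., \& Yang, G. L. (2000). Asymptotics in Statistics: Some Basic Concepts, 2nd ed. Springer.

Mammen, E. (1986). The statistical information contained in additional observations. Ann. Statist., 14, 665--678.

Mariucci, E. (2015). Asymptotic equivalence for inhomogeneous jump diffusion processes and white noise. ESAIM Probab. Stat., 19, 560--577.

Merton, R. C. (1976). Option pricing when underlying stock returns are discontinuous. J. Financial Economics, 3, 125--144.

Milstein, G., \& Nussbaum, M. (1998). Diffusion approximation for nonparametric autoregression. Probab. Theory Related Fields, 112, 535--543.

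Nussbaum, M. (1996). Asymptotic equivalence of density estimation and Gaussian white noise. Ann. Statist., 24, 2399--2430.

Ogihara, T., \& Uehara, Y. (2023). Local asymptotic normality for ergodic jump-diffusion processes via transition density approximation. Bernoulli, 29. arXiv:2105.00284.

Ray, K., \& Schmidt-Hieber, J. (2018). The Le Cam distance between density estimation, Poisson processes and Gaussian white noise. Math. Stat. Learn., 1, 101--170.

Shimizu, Y., \& Yoshida, N. (2006). Estimation of parameters for diffusion processes with jumps from discrete observations. Stat. Inference Stoch. Process., 9, 227--277.

Tropp, J. A. (2011). Freedman's inequality for matrix martingales. Electron. Commun. Probab., 16, 262--270.

Yoshida, N. (1992). Estimation for diffusion processes from discrete observation. J. Multivariate Anal., 41, 220--242.

Zhai, A. (2018). A high-dimensional CLT in $\mathcal W_2$ distance with near optimal convergence rate. Probab. Theory Related Fields, 170, 821--845.

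\normalsize
\appendix
\section{Appendix}

\subsection{Gaussian approximation of a Markov chain experiment}

For each $m$, let $Y_0,\dots,Y_m$ be a stationary Markov chain on a Polish space under $\PP_0$, with kernel $P$ and invariant law $\pi$. For $u$ in a set $\mathcal U\subset\R^M$, let $f_u(y,\cdot)$ be a probability density with respect to $P(y,\cdot)$. Put $f_{u,i}=f_u(Y_{i-1},Y_i)$ and $\PP_u=\prod_{i=1}^mf_{u,i}\cdot\PP_0$. Let $\xi_i=\xi(Y_{i-1},Y_i)\in\R^M$ and $Q=\E_0[\xi_1\xi_1^\top]$. For a variable $V$ attached to step $i$, we write $\|V\|_{(q)}$ for the essential supremum of its conditional $L^q(\PP_0)$ norm given the past at time $i-1$.

\begin{proposition}\label{prop:chain}
Suppose that there are $\epsilon=\epsilon_m>0$ and constants $\kappa\in(0,1/2)$, $c$, $C$, $C_q$ such that, for all $q\ge1$, $k\ge1$ and $u\in\mathcal U$:
\begin{enumerate}
\item[(a)] $M\le m^C$ and $\sup_y\TV(P^k(y,\cdot),\pi)\le Ce^{-ck}$;
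\item[(b)] $\E_0[\xi_i\,|\,Y_{i-1}]=0$ and $\|\,|\xi_i|\,\|_{(q)}\le C_q$;
\item[(c)] $\|u\cdot\xi_i\|_{(q)}\le C_q\epsilon$ and $\|f_{u,i}-1-u\cdot\xi_i\|_{(q)}\le C_q\epsilon^2$;
\item[(d)] $m\epsilon^4+|u|\le Cm^{-\kappa}$ and $m\epsilon^2\|Q\|\le C$.
\end{enumerate}
Then the Le Cam distance between $(\PP_u)_{u\in\mathcal U}$ and $(N((mQ)^{1/2}u,1))_{u\in\mathcal U}$ tends to zero, at a rate which depends only on the constants.
\end{proposition}

\begin{proof}
Let $H=m^{\kappa/3}$ and $x_0=4H^4$. We take $m$ large, so that $H\epsilon\le1$, $H|u|^2\le1$ and $\|Q\|\le x_0$. A quantity is called negligible if it is $O(m^{-j})$ for every $j$.

\emph{Step 1: a model with quadratic log-likelihood.} Realize the chain under $\PP_0$ as $Y_i=\Psi(Y_{i-1},\widetilde W_i-\widetilde W_{i-1})$, where $\Psi$ is measurable and $\widetilde W$ is a real Brownian motion independent of $Y_0$. Define $\PP_u$ on this space by the same density. The chain is sufficient, so the experiment is unchanged. In the filtration $(\cF_t)$ generated by $Y_0$ and $\widetilde W$, all martingales are continuous.

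The martingale $\E_0[\xi_i\,|\,\cF_t]$, $i-1\le t\le i$, runs from $0$ to $\xi_i$. Stop it when the trace of its bracket reaches $H$. Let $\zeta_i$ be the stopped value and $A_i$ the stopped bracket matrix, so that $0\preceq A_i\preceq H$. By (b) and the Burkholder--Davis--Gundy inequality, whose constants do not depend on the dimension, the conditional probability of stopping is negligible. Hence so are $\|\,|\zeta_i-\xi_i|\,\|_{(q)}$ and $\|\E_0[A_i-\xi_i\xi_i^\top\,|\,\cF_{i-1}]\|$. By (c), $\|u\cdot\zeta_i\|_{(q)}\le C_q\epsilon$ and $\|u^\top A_iu\|_{(q)}\le C_q\epsilon^2$.

Since the bracket is bounded, $\tilde f_{u,i}=\exp(u\cdot\zeta_i-\frac12u^\top A_iu)$ has conditional mean one, and $\|\tilde f_{u,i}\|_{(2)}\le C$. Let $\tilde\PP_u=\prod_i\tilde f_{u,i}\cdot\PP_0$. We use the inequalities $|e^y-1-y|\le y^2(1+e^y)$ and $|\sqrt f-1-\frac12(f-1)|\le(f-1)^2$. They show that $\tilde f_{u,i}^{1/2}$ and $f_{u,i}^{1/2}$ are both within $C(\epsilon^2+m^{-1})$ of $1+\frac12u\cdot\xi_i$ for $\|\cdot\|_{(2)}$. By successive conditioning, the Hellinger affinity of $\PP_u$ and $\tilde\PP_u$ is at least $(1-C\epsilon^4-Cm^{-2})^m$. Thus
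\begin{equation}\label{eq:quad}
\TV(\PP_u,\tilde\PP_u)\le Cm^{-\kappa/2}.
\end{equation}

\emph{Step 2: concentration of the brackets under $\PP_u$.} Let $k=\lceil\log^2m\rceil$. For $i>k$ put $\bar A_i=\E_u[A_i\,|\,\cF_{i-k}]=\E_0[\Pi_iA_i\,|\,\cF_{i-k}]$, where $\Pi_i=\prod_{j=i-k+1}^if_{u,j}$. By (a), $\E_0[A_i\,|\,\cF_{i-k}]-Q$ is negligible. By (c), the conditional $L^q$ norm of $\Pi_i-1$ given $\cF_{i-k}$ is at most $C_qk\epsilon$. So the event $\{|\Pi_i-1|>H\epsilon\}$ has a negligible contribution, and
\begin{equation}\label{eq:bias}
\pm(\bar A_i-Q)\preceq H\epsilon\,Q+m^{-2}.
\end{equation}
Let $\mathcal I\subset\{1,\dots,m\}$ be an interval, let $x\ge x_0$, and put $N=(|\mathcal I|Q+x)^{-1/2}$. We split $\sum_{i\in\mathcal I}N(A_i-Q)N$ into three parts.

The indices $i\le k$ contribute at most $CkH/x$ in norm. Next, by \eqref{eq:bias}, (d) and $y/(y+x)\le\sqrt{y/x}$, the sum of the $N(\bar A_i-Q)N$ has norm at most $H\epsilon\sqrt{m\|Q\|/x}+1/x\le CHx^{-1/2}$.

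Finally, along each residue class modulo $k$, the matrices $N(A_i-\bar A_i)N$ are $\PP_u$-martingale differences of norm at most $H/x$. The sum of their conditional second moments is $\preceq(H/x)\sum_iN\bar A_iN\preceq2H/x$. The matrix Freedman inequality (Tropp, 2011) states that a symmetric $M\times M$ martingale started at zero, with increments of norm at most $\varsigma$ and predictable variation of norm at most $\sigma^2$, reaches norm $t$ with probability at most $2M\exp(-t^2/(2\sigma^2+2\varsigma t/3))$. For $t=Hx^{-1/2}\le1$ this is at most $2Me^{-H/5}$. Therefore, outside an event of negligible $\PP_u$-probability,
\begin{equation}\label{eq:conc}
\pm\sum_{i\in\mathcal I}(A_i-Q)\preceq CkHx^{-1/2}(|\mathcal I|Q+x).
\end{equation}

Let $m_0=m$ and $m_j=\lfloor m_{j-1}/2\rfloor$, until $m_\nu=0$, so that $\nu\le C\log m$. Put
\[
\mathcal I_j=\{m-m_{j-1}+1,\dots,m-m_j\},\qquad E_j=\sum_{i\in\mathcal I_j}(A_i-Q),\qquad\Gamma_j=m_jQ+x_0 .
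\]
Since $|\mathcal I_j|\le m_j+1$, we have $|\mathcal I_j|Q+x\preceq2(m_jQ+x)$. Apply \eqref{eq:conc} to these intervals and to the values $x=2^lx_0\le m^4$, and use $k=o(H)$. We obtain an event $\Omega_0$, whose complement has negligible $\PP_u$-probability, on which
\begin{equation}\label{eq:good}
\pm E_j\preceq H^2x^{-1/2}(m_jQ+x)\qquad\text{for all }1\le j\le\nu\text{ and }x\in[x_0,m^4].
\end{equation}

\emph{Step 3: square roots.} We work on $\Omega_0$. Since $H^2x_0^{-1/2}=1/2$, we have $\pm E_j\preceq\frac12(m_jQ+x)$ for all $x\ge x_0$. In particular $\Gamma_j-E_j\succ0$. We also have $\|E_j\|\le m^2$. A Neumann series then gives
\[
\big\|(m_jQ+x-E_j)^{-1}-(m_jQ+x)^{-1}\big\|\le
\begin{cases}2H^2x^{-3/2}&\text{if }x_0\le x\le m^4,\\ 2m^2x^{-2}&\text{if }x>m^4.\end{cases}
\]
For positive definite matrices, $A^{1/2}-B^{1/2}=\frac1\pi\int_0^\infty\sqrt t\,\big((B+t)^{-1}-(A+t)^{-1}\big)dt$. Taking $x=x_0+t$, we obtain
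\begin{equation}\label{eq:sqrt}
\big\|(\Gamma_j-E_j)^{1/2}-\Gamma_j^{1/2}\big\|\le CH^2\log m .
\end{equation}

\emph{Step 4: completion of the brackets.} Concatenate the stopped martingales of Step 1 over the block $\mathcal I_j$. Stop the result again if $\Gamma_{j-1}$ minus its bracket becomes singular. Let $\mathsf S_j$ be the final value, $V_j$ the final bracket, and $B_j=(\Gamma_{j-1}-V_j)^{1/2}$. On $\Omega_0$ this second stopping does not occur, and $B_j=(\Gamma_j-E_j)^{1/2}$. The variables
\[
\Lambda_j=\exp\sum_{l\le j}\big(u\cdot\mathsf S_l-\tfrac12u^\top V_lu\big)
\]
form a $\PP_0$-martingale. The probabilities $\bar\PP_u=\Lambda_\nu\cdot\PP_0$ and $\tilde\PP_u$ have the same density on $\Omega_0$. By \eqref{eq:quad}, both $\TV(\bar\PP_u,\PP_u)$ and $\bar\PP_u(\Omega_0^c)$ are $O(m^{-\kappa/2})$.

Adjoin to the space an independent vector $G_\nu\sim N(0,\Gamma_\nu)$, and define, backwards in $j$,
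\[
g_j=\Gamma_j^{-1/2}G_j,\qquad G_{j-1}=\mathsf S_j+B_jg_j .
\]
These vectors do not depend on $u$. We claim that, under $\PP_0$, $G_j$ has law $N(0,\Gamma_j)$ and is independent of $\cF_{m-m_j}$. This holds for $j=\nu$. If it holds for $j$, then for every $v\in\R^M$,
\[
\E_0\big[e^{v\cdot G_{j-1}}\,\big|\,\cF_{m-m_j}\big]=\exp\big(v\cdot\mathsf S_j-\tfrac12v^\top V_jv\big)\exp\big(\tfrac12v^\top\Gamma_{j-1}v\big).
\]
The first factor has conditional mean one given $\cF_{m-m_{j-1}}$, which proves the claim for $j-1$.

Now let $Z_j=\Lambda_j\exp(u\cdot G_j-\frac12u^\top\Gamma_ju)$ and $\varphi(v,g)=\exp(v\cdot g-\frac12|v|^2)$. As $V_j+B_j^2=\Gamma_{j-1}$, we have the identities
\[
Z_j=\Lambda_j\,\varphi(\Gamma_j^{1/2}u,g_j),\qquad Z_{j-1}=\Lambda_j\,\varphi(B_ju,g_j).
\]
The vector $g_j$ is standard Gaussian and independent of $(\Lambda_j,B_j)$. Integrating it out and using \eqref{eq:sqrt},
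\[
\E_0|Z_j-Z_{j-1}|\le\E_0\big[\Lambda_j\big(2\wedge|(B_j-\Gamma_j^{1/2})u|\big)\big]\le CH^2|u|\log m+2\,\bar\PP_u(\Omega_0^c).
\]
Similarly, $\E_0|Z_\nu-\Lambda_\nu|\le\sqrt{x_0}\,|u|$. Summing over $j$ gives $\TV(\PP_u,Z_0\cdot\PP_0)\le Cm^{-\kappa/3}\log^2m$.

Finally, $Z_0=\exp(u\cdot G_0-\frac12u^\top\Gamma_0u)$. So $\Gamma_0^{-1/2}G_0$ is sufficient for the family $(Z_0\cdot\PP_0)_{u}$, and its law is $N(\Gamma_0^{1/2}u,1)$. It remains to note that $|(\Gamma_0^{1/2}-(mQ)^{1/2})u|\le\sqrt{x_0}\,|u|\to0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:gauss}}

\begin{proof}
We treat the path as the case $\Delta=0$. Let $\tau=\Delta\lceil1/\Delta\rceil\in[1,2]$, with $\tau=1$ if $\Delta=0$. Put $m=\lfloor T/\tau\rfloor$ and $\epsilon=T^{-\beta}$. Let $h^*$ be the Fourier truncation of $h=b-b_0$ to $|k|\le T^{C_0}$. By \eqref{eq:jackson} we can choose $C_0$ so that $\|h-h^*\|_\infty\le C/T$.

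We replace the initial law by $\pi_{b_0}$, the drift on $[0,m\tau]$ by $b_0+h^*$, and the drift on $[m\tau,T]$ by $b_0$. By \eqref{eq:girsanov} and \eqref{eq:mixing} this costs $O(\epsilon+T^{-1/2})$ in total variation. Let $Y_i$ be the observed piece over $[(i-1)\tau,i\tau]$, as defined in the proof of Theorem \ref{th:suff}. The likelihood ratio now depends only on $Y_1,\dots,Y_m$. So we may discard the data after time $m\tau$, and adjoin a piece $Y_0$ of the stationary past under $b_0$. Under $b_0$, $(Y_i)$ is a stationary Markov chain.

Let $(\psi_j)_{j\le M}$ be the real trigonometric orthonormal basis of the $\R^d$-valued polynomials with frequencies $|k|\le T^{C_0}$, and let $k_j$ be the frequency of $\psi_j$. Fix $s'\in(d/2,s)$ and put
\[
\omega_j=T\epsilon^2+|k_j|^{2s'},\qquad u_j=\omega_j^{1/2}\langle h,\psi_j\rangle,\qquad
\xi_{1,j}=\omega_j^{-1/2}\,\E^{b_0}\Big[\int_0^\tau a^{-1}\psi_j(X_t)\cdot dW_t\ \Big|\ Y_1\Big].
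\]
We check the hypotheses of Proposition \ref{prop:chain}. Condition (a) follows from \eqref{eq:mixing}. Since $2s'>d$ and $T\epsilon^2\ge1$, we have $\sum_j\omega_j^{-1}|\psi_j(x)|^2\le C$. So (b) follows from the Jensen and Burkholder--Davis--Gundy inequalities.

For (c), let $g=a^{-1}h^*$, so that $\|g\|_\infty\le C\epsilon$, and let $\mathcal D_t$ be the density \eqref{eq:girsanov} associated with $b_0$ and $h^*$. Then $f_{u,1}=\E^{b_0}[\mathcal D_\tau\,|\,Y_1]$, and
\[
u\cdot\xi_1=\E^{b_0}\Big[\int_0^\tau g(X_t)\cdot dW_t\,\Big|\,Y_1\Big],\qquad
f_{u,1}-1-u\cdot\xi_1=\E^{b_0}\Big[\int_0^\tau(\mathcal D_t-1)\,g(X_t)\cdot dW_t\,\Big|\,Y_1\Big].
\]
As $\mathcal D_t-1$ is $O(\epsilon)$ in every $L^q$, the same inequalities give (c).

For (d), we have $m\epsilon^4\le T^{1-4\beta}$ with $\beta>1/4$. Splitting the sum at $|k|=\epsilon^{-1/s}$ and using \eqref{eq:jackson}, we get $|u|^2\le T\epsilon^4+C\epsilon^{2-2s'/s}$, which is bounded by a negative power of $T$. Moreover $\|Q\|\le C/\min_j\omega_j\le C/(T\epsilon^2)$, because $I_{b_0}\le C\|\cdot\|^2$.

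If $\Delta>0$, the Markov property shows that $u\cdot\xi_1$ is the sum of the scores of the $\tau/\Delta$ observed transitions, and these are orthogonal. So in both cases $m\,u^\top Qu=m\tau I^\Delta_{b_0}(h^*)$. Replacing $m\tau$ by $T$ and $h^*$ by $h$ moves the Gaussian shift by $O(\epsilon+T^{-1/2})$. All the constants are uniform in $b_0$ and $\Delta$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:pilot}}

\begin{proof}
As in (Amorino \& Gloter, 2020), we centre a bounded function of the increments by its exact conditional mean, so that no discretization bias appears. Let $\psi(y)=(\sin y_1,\dots,\sin y_d)$ and
\[
m_b(x)=\Delta^{-1}\E_x^b[\psi(X_\Delta-x)].
\]
Fix $q>\max\{2,2s\}$ so large that $K^{d/q-s}=o(T^{-\beta})$. Divide $\TT$ into cubes of side $1/J$, where $J=\lceil A_0K\rceil$ and $A_0$ is a large constant. For $b'\in\Sigma$, let $U_n(b')$ be the function which, on each cube, equals the average of
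\[
\Delta^{-1}\psi(X_{(i+1)\Delta}-X_{i\Delta})-m_{b'}(X_{i\Delta})
\]
over the indices $i<n$ such that $\bar X_{i\Delta}$ lies in that cube. It is set to zero on a cube which is not visited. Let $\hat b$ minimize the contrast $\|U_n(b')\|_q$ over a finite $K^{-s}$-net of $\Sigma$ for the uniform norm.

\emph{Step 1: stability of the contrast.} Let $h=b-b'$ and $\omega=\|h\|_q+K^{-s}$. Let $h_K$ be the Jackson polynomial of Section \ref{S:model}, so that $\|h-h_K\|_\infty\le CK^{-s}$. The inequalities of Bernstein and Nikolskii give
\begin{equation}\label{eq:bernstein}
\|\nabla h_K\|_q\le CK\omega,\qquad\|h\|_\infty\le CK^{d/q}\omega,\qquad\|\nabla h_K\|_\infty\le CK^{1+d/q}\omega .
\end{equation}
Let $\mathcal L_{b'}$ be the generator with drift $b'$. By Dynkin's formula,
\[
m_b(x)-m_{b'}(x)=\frac1\Delta\int_0^\Delta\Big(\E_x^b\big[\nabla\psi(X_t-x)\,h(X_t)\big]+(\E_x^b-\E_x^{b'})\big[\mathcal L_{b'}\psi(\cdot-x)(X_t)\big]\Big)dt .
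\]
The function $\mathcal L_{b'}\psi(\cdot-x)$ is bounded, so the second term is at most $C\sqrt\Delta\|h\|_\infty$ by \eqref{eq:girsanov}. In the first term we use that $\nabla\psi(0)$ is the identity, the bounds \eqref{eq:bernstein}, and $\E_x^b[|X_t-x|\wedge1]\le C\sqrt\Delta$. This gives
\[
\|m_b-m_{b'}-h\|_\infty\le C\sqrt\Delta\,K^{1+d/q}\omega+CK^{-s}.
\]
Since $T\Delta^s\le1$, we have $\sqrt\Delta\,K^{1+d/q}\le K^{d/q-d/(2s)}\to0$.

As $q>d$, Morrey's inequality shows that the function equal on each cube to the oscillation of $h_K$ over that cube has $L^q$ norm at most $CJ^{-1}\|\nabla h_K\|_q\le C\omega/A_0$. On each visited cube, $U_n(b')-U_n(b)$ is an average of values of $m_b-m_{b'}$ in that cube. Hence, for $A_0$ and $n$ large, on the event that all cubes are visited,
\[
\|U_n(b')-U_n(b)-h\|_q\le\tfrac12\|h\|_q+CK^{-s}\qquad\text{for all }b'\in\Sigma .
\]
Apply this to $b'=\hat b$ and to the point of the net closest to $b$. By the definition of $\hat b$,
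\begin{equation}\label{eq:stab}
\|\hat b-b\|_q\le4\|U_n(b)\|_q+CK^{-s}.
\end{equation}

\emph{Step 2: the number of visits.} Split the indices $i<n$ into residue classes modulo $\lceil1/\Delta\rceil$. The transition density of $\bar X$ at times $t\ge1$ is bounded from below. So, within one class, the number of visits to a given cube dominates a $\mathrm{Bin}(\lfloor T/3\rfloor,cJ^{-d})$ variable. As $TJ^{-d}\asymp K^{2s}$, this number is at least $cK^{2s}$ outside an event of probability $e^{-cK^{2s}}$. By Markov's inequality, this holds for at least half of the classes outside an event of probability $2e^{-cK^{2s}}$. A union bound shows that, with probability tending to one, every cube is visited at least $n_0=\lceil cK^{2s}/\Delta\rceil$ times.

\emph{Step 3: the contrast at the true drift.} Fix a cube, and let the process run on $[0,\infty)$. Let $M_l$ be the sum of $\psi(X_{(i+1)\Delta}-X_{i\Delta})-\Delta m_b(X_{i\Delta})$ over the first $l$ visits to the cube. This is a martingale with bounded increments and conditional variances at most $C\Delta$. By the Burkholder--Rosenthal inequality, $\max_{j\le l}|M_j|$ has $L^q(\PP^b)$ norm at most $C\sqrt{l\Delta}$ when $l\Delta\ge1$. Summing over dyadic ranges of $l$, we find that $\sup_{l\ge n_0}|M_l|/(l\Delta)$ has $L^q(\PP^b)$ norm at most $C(n_0\Delta)^{-1/2}\le CK^{-s}$.

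On the event of Step 2, this supremum bounds $|U_n(b)|$ on the cube. Hence $\|U_n(b)\|_q=O_P(K^{-s})$ uniformly in $b$. By \eqref{eq:stab}, $\|\hat b-b\|\le\|\hat b-b\|_q=O_P(K^{-s})$. By \eqref{eq:bernstein}, $\|\hat b-b\|_\infty=O_P(K^{d/q-s})=o_P(T^{-\beta})$.
\end{proof}

\end{document}
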